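\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{The Moduli of Interacting Tensionless Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The world-sheet geometry of a tensionless string is a vector density. Generic smooth vector densities are classified here up to diffeomorphisms of the punctured surface, for any genus $g$ and any number $n$ of external strings. External strings are shown to be rigid under finite deformations, but every saddle carries two real moduli. In the absence of limit cycles these $4g-4+2n$ numbers and a finite diagram form a complete set of invariants. Limit cycles bring in infinitely many further moduli, except for one diagram on the sphere, and these are also determined. Smooth interacting world-sheets are therefore not strongly topological. In contrast, the tensionless limits of generic light-cone diagrams are shown to depend only on their graphs.
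\end{abstract}

\section{Introduction}

Before a sum over world-sheets can be evaluated one has to know which world-sheets are distinct. For the tensile string the answer is the moduli space of Riemann surfaces. At zero tension the conformal structure gives way to a vector density $V^a$ \cite{LST,ILST}, and the corresponding space has not been known for interacting strings.

The problem was posed by Sundborg \cite{Su}, who represented external strings by sources and sinks of $V^a$. He called the theory \emph{strongly topological} if its geometries have no continuous moduli. For a family of model zeroes of Poincar\'e index $p\ge1$ he showed that the adjoint of the linearized gauge transformation has no admissible zero-modes, and concluded that external strings carry no moduli. That analysis is local and infinitesimal. It leaves open the effect of saddles, which every interaction requires, and of limit cycles.

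Tensionless strings have received much attention since then; see \cite{Rev} for a review. Recent work treats the path integral in temporal gauge on the cylinder \cite{DM} and builds tree amplitudes from vertex operators \cite{BGIS}. The moduli of a \emph{complex} vector density were studied in \cite{CHT}, where they are related to the tangent bundle of the space of complex structures. That construction does not cover real densities, for which the gauge problem is not elliptic. On the mathematical side, a real density without zeroes is a structure modelled on the dual numbers. Such structures have been studied on the torus and through their holonomy \cite{Mal,MS}, and I claim no novelty for that special case. I know of no classification that allows zeroes.

The present article gives one for generic smooth densities. The zeroes considered in \cite{Su} turn out to be rigid under finite deformations, including arbitrary higher order terms. A saddle, however, has two invariants. With no limit cycles there are exactly $4g-4+2n$ moduli for each diagram, and with limit cycles there are almost always infinitely many. Strong topological invariance is recovered if smooth saddles are replaced by the singular interaction points of light-cone diagrams.

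The tools are classical. I use the linearization theorems of Sternberg \cite{St1,St2}, the path method of Moser \cite{Mo}, and the description of surface flows by finite diagrams \cite{Pe2,OS}. Invariants obtained by comparing two normalizing charts go back to Mather (see \cite{Yo}), and functional moduli of flows joining two cycles were found in \cite{KPT}. Taylor series attached to saddles occur in the classification of integrable systems \cite{DMT}.

The plan is as follows. Sect.~2 describes the geometry away from zeroes. Sects.~3, 4 and 5 treat external strings, saddles and limit cycles. These local results are assembled in sect.~6, which contains the classification, and applied to light-cone diagrams in sect.~7. Sect.~8 gives the conclusions.

\section{The action and the geometry}

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Unless stated otherwise everything is $C^\infty$. The action is
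\begin{equation}
S=\tfrac12\int d^2\xi\;V^aV^b\,\partial_aX\cdot\partial_bX .
\end{equation}
We write $V=v\,\mu^{1/2}$, with $v$ a vector field and $\mu$ a positive area form, and identify $(v,\mu)$ with $(e^{-\chi}v,e^{2\chi}\mu)$. A vector field $\omega$ changes $V$ by
\begin{equation}\label{P}
P_V\omega=\left([\omega,v]+\tfrac12(\dv_\mu\omega)\,v\right)\mu^{1/2}.
\end{equation}
The oriented flow lines of $v$ do not depend on $\mu$ and will be called \emph{leaves}. An \emph{isomorphism} is an orientation preserving diffeomorphism of open sets which carries one density to another. Sources and sinks are punctures, and an \emph{equivalence} is an isomorphism of the punctured surfaces.

A positively oriented chart $(\tau,\sigma)$ is \emph{temporal} if $V=\partial_\tau\,(d\tau\wedge d\sigma)^{1/2}$, that is, if
\begin{equation}\label{crit}
v(\tau)>0,\qquad d\sigma=v(\tau)\,\iota_v\mu .
\end{equation}
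To construct one, let $\sigma$ be a parameter on a transversal and $t$ the flow time from it. Then $\mu=h\,dt\wedge d\sigma$, and (\ref{crit}) is solved by
\begin{equation}\label{tau}
\tau=\int_0^t\frac{dt'}{h},\qquad \partial_t\log h=\dv_\mu v .
\end{equation}
By (\ref{crit}), two temporal charts are related by
\begin{equation}\label{bms}
\sigma\mapsto f(\sigma),\qquad \tau\mapsto f'(\sigma)\tau+\tilde f(\sigma),\qquad f'>0 .
\end{equation}
These are the familiar residual symmetries \cite{ILST,Rev}, which we call \emph{BMS maps}.

Let $\D=\mathbb{R}[\ep]/(\ep^2)$ be the dual numbers and put $z=\sigma+\ep\tau$. Then (\ref{bms}) reads $z\mapsto F(z)$, where $F=f+\ep\tilde f$ is extended from real arguments by Taylor's formula. Powers and logarithms of dual numbers with positive real part are defined in the same way. A function is \emph{flat} if it vanishes to infinite order.

Three elementary facts will be used repeatedly.

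\begin{description}
\item[Continuation.] A temporal chart continues uniquely along a leaf. Hence two isomorphisms which agree near a point agree along its leaf, as far as both are defined. If a transversal meets each leaf at most once, (\ref{tau}) gives a single chart on the union of the leaves through it.

\item[Completeness.] A half-leaf is \emph{complete} if $\tau$ is unbounded on it. By (\ref{tau}), a forward half-leaf traced in infinite time is complete if eventually $\dv_\mu v\le0$ along it. For backward half-leaves the sign is reversed. Leaves which are complete in both directions and cross an open interval once form a strip $I\times\mathbb{R}$. If they cross a circle once they form the cylinder $\D/\Z$.

\item[Interpolation.] BMS germs prescribed at the two ends of an interval, with their images in the correct order, extend to a BMS map of the whole interval. One interpolates the increasing function $f$ and the arbitrary function $\tilde f$ separately. By Borel's lemma one may also prescribe Taylor series at finitely many points.
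\end{description}

\section{External strings}

Consider a zero at which, with $\mu=dx\wedge dy$ and polar coordinates $r,\varphi$,
\begin{equation}\label{zero}
v=r^m\big(\cos\theta+O(r)\big)\partial_r+r^{m-1}\big(\sin\theta+O(r)\big)\partial_\varphi,
\qquad \theta=\delta+(p-1)\varphi .
\end{equation}
Here $m\ge1$, $p\ge1$ is an integer, and $\cos\delta\neq0$ if $p=1$. The symbol $O(r)$ stands for $r$ times a smooth function of $(r,\varphi)$, $r\ge0$. Without the corrections these are the zeroes for which \cite{Su} excludes infinitesimal deformations.

\begin{theorem}\label{ext}
Up to isomorphism of punctured neighbourhoods, the zero (\ref{zero}) depends only on $p$ and, if $p=1$, on the sign of $\cos\delta$. For $p=1$ it is the half-cylinder $\tau<0$ or $\tau>0$ in $\D/\Z$. The same holds for every hyperbolic source or sink.
\end{theorem}

\begin{proof}
Since $|v|=O(r)$, the zero is reached only in infinite time. Also
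\begin{equation}\label{div}
\dv v=r^{m-1}\big((m+p)\cos\theta+O(r)\big).
\end{equation}
For $p=1$ a small circle is transversal, and by (\ref{div}) the half-leaves inside it are complete. The chart (\ref{tau}) then identifies the punctured disc with a half-cylinder. At a hyperbolic source or sink use a level curve of a quadratic Lyapunov function, and note that $\dv v$ has the sign of the real parts of the eigenvalues.

Let $p\ge2$. The field $r^{1-m}v$ is smooth up to the circle $r=0$. It has $2p-2$ zeroes there, at $\sin\theta=0$, with eigenvalues $\cos\theta$ and $(p-1)\cos\theta$. They are alternately repelling and attracting nodes $o_j$. By (\ref{div}) all half-leaves in $r>0$ which tend to a node are complete. A small half-disc around $o_j$, bounded by a transversal arc $I_j$, is therefore a half-strip over $I_j$.

The leaves through a short radial segment between $o_j$ and $o_{j+1}$ follow the circle into these two half-discs. They form a complete strip $S_j$. The strips are disjoint, and $S_{j-1}$ and $S_j$ occupy the two ends of $I_j$.

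Given a second zero with the same $p$, match the nodes by type and cyclic order. Choose isomorphisms $S_j\to S_j'$ which match the edges at $r=0$. They induce BMS maps at both ends of each $I_j$. After shrinking the strips slightly, interpolate these over $I_j$. On the compact middle part of $I_j$ use the resulting map for large $|\tau|$, where its image lies in the primed half-disc. The strips and these tails together form a punctured neighbourhood of the zero, and so do their images. The maps agree on overlaps and define the required isomorphism.
\end{proof}

The choice of gauge group matters here. A diffeomorphism which is smooth \emph{at} a zero changes the matrix $A=(\partial_bV^a)$ by a conjugation and a positive factor. It therefore preserves $(\operatorname{tr}A)^2/\det A$, which is $4\cos^2\delta$ for $m=p=1$. External strings are free of moduli only if smoothness at the punctures is not demanded. This is the reason for our definition of equivalence.

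\section{Interaction points}

At a hyperbolic saddle let $\lambda>0$ be minus the ratio of the negative to the positive eigenvalue. Put
\[
v_0=x\partial_x-\lambda y\partial_y,\qquad \mu_0=dx\wedge dy .
\]

\begin{proposition}\label{nf}
If $\lambda$ is irrational, there are coordinates at the saddle in which $V$ equals
\begin{equation}\label{VL}
V_\Lambda=(1+\beta xy)^{-1/2}\,v_0\,\mu_0^{1/2},\qquad \Lambda=\lambda+\ep\beta,\quad \beta\in\mathbb{R}.
\end{equation}
\end{proposition}

\begin{proof}
Sternberg's theorem \cite{St2} linearizes a smooth vector field whose eigenvalues satisfy no relation $a_i=\sum m_ja_j$ with integers $m_j\ge0$, $\sum m_j\ge2$. It applies here and gives $V=q^{-1/2}v_0\mu_0^{1/2}$ with $q>0$. The map $x\mapsto cx$ replaces $q(x,y)$ by $q(cx,y)/c$, so we may take $q(0)=1$. Put $\beta=\partial_x\partial_yq(0)$ and $d=1-\lambda$. By (\ref{P}) the field $\omega=(G/q)v_0$ preserves this form of $V$, with
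\begin{equation}\label{dq}
\delta q=(v_0-d)\,G .
\end{equation}

We solve $(v_0-d)G=q-1-\beta xy$ near the origin. On $x^iy^j$ the operator has the eigenvalue $(i-1)-\lambda(j-1)$, which vanishes only for $i=j=1$. That monomial is absent on the right. Borel's lemma thus reduces the problem to a flat right hand side $k$, which we cut off to have compact support.

Using a smooth function of the polar angle, write $k=k_1+k_2$, with $k_1$ vanishing in a cone around the $y$-axis and $k_2$ in a cone around the $x$-axis. For every $M$, all derivatives of $k_1$ are $O(|x|^M)$ and all derivatives of $k_2$ are $O(|y|^M)$. Hence
\[
G=\int_{-\infty}^0e^{-dt}k_1(e^tx,e^{-\lambda t}y)\,dt-\int_0^\infty e^{-dt}k_2(e^tx,e^{-\lambda t}y)\,dt
\]
converges with all its derivatives, and $(v_0-d)G=k$.

Now let $q_t=(1-t)q+t(1+\beta xy)$, let $V_t$ be the corresponding density, and let $\phi_t$ be the flow of $(G/q_t)v_0$, where $G$ solves the full equation. The flow fixes the origin, so it exists nearby for $0\le t\le1$. By (\ref{dq}), $\phi_t^*V_t$ is independent of $t$.
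\end{proof}

The four leaves which tend to the saddle will be called its \emph{arms}. They bound four \emph{quadrants}. On the outgoing arm $x>0$ and the incoming arm $y>0$ of (\ref{VL}) define, respectively,
\begin{equation}\label{arms}
z_+=x^{\Lambda}\Big(y+\frac{\ep}{(\lambda-1)x}\Big),\qquad
z_-=y^{1/\Lambda}\Big(x+\frac{\ep}{\lambda(\lambda-1)y}\Big).
\end{equation}
For example $\sigma_+=x^\lambda y$, so that $d\sigma_+=x^{\lambda-1}\iota_{v_0}\mu_0$, while $v_0(\tau_+)=x^{\lambda-1}(1+\beta xy)$. This is (\ref{crit}). The same check, with $y^{1/\lambda-1}/\lambda$ in place of $x^{\lambda-1}$, shows that $z_-$ is temporal. Charts on the other two arms are obtained from the half-turn $(x,y)\mapsto(-x,-y)$, which preserves $V_\Lambda$. Substitution gives, in every quadrant,
\begin{equation}\label{corner}
z_+=D_\Lambda(z_-),\qquad D_\Lambda(z)=\pm(\pm z)^{\Lambda}\quad\text{for }\pm\sigma>0 .
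\end{equation}

\begin{proposition}\label{sym}
Let $\lambda$ and $\lambda'$ be irrational.
\begin{enumerate}
\item[(a)] For every $C\in\D$ with positive real part, $V_\Lambda$ has a smooth automorphism acting by $z_-\mapsto Cz_-$ and $z_+\mapsto C^\Lambda z_+$ on all arms.
\item[(b)] A BMS map of one quadrant which differs from the identity by a flat function at $\sigma=0$ extends, by the identity, to a smooth automorphism near the origin.
\item[(c)] Let $\phi$ be an isomorphism from $V_\Lambda$ to $V_{\Lambda'}$ between punctured neighbourhoods of the origin, taking each arm to itself. Then $\Lambda'=\Lambda$, and $\phi$ is a product of maps of types (a) and (b). In particular it is smooth at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map $(x,y)\mapsto(\alpha x,y/\alpha)$ preserves $V_\Lambda$ and multiplies $z_+$ by $\alpha^{\Lambda-1}$. By (\ref{dq}) the field $xy(1+\beta xy)^{-1}v_0$ also preserves $V_\Lambda$, and its flow multiplies $z_+$ by $1+\ep t$. Both commute with the half-turn. Since $\lambda\ne1$ they generate all multipliers with positive real part. The action on $z_-$ follows from (\ref{corner}).

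(b) Conjugation by $D_\Lambda$ preserves the class of maps in question, because all derivatives of $\sigma^\lambda$ and $\log\sigma$ are bounded by powers of $\sigma$. We may therefore work in the chart $z_+$. Take $0<x,y<1$; the other quadrants are treated identically. Join the identity to the given map $F$ by $F_t(z)=z+t(F(z)-z)$. The generator is
\[
Y_t=\xi_t(\sigma)\partial_\sigma+\big(\tau\xi_t'(\sigma)+\tilde\xi_t(\sigma)\big)\partial_\tau ,
\]
with $\xi_t$ and $\tilde\xi_t$ flat, uniformly in $t$. We have $d\tau\wedge d\sigma=x^{2\lambda-2}(1+\beta xy)\mu_0$. So near the origin $\tau$, $\sigma$, the components of $\partial_\tau$ and $\partial_\sigma$, and all their derivatives are bounded by powers of $1/(xy)$. Since $\sigma\le(xy)^{\min(1,\lambda)}$, every derivative of $Y_t$ is $O((xy)^M)$ for every $M$. Extended by zero, $Y_t$ is smooth, and its time-one map is the required automorphism.

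(c) On the arms bounding the first quadrant, $\phi$ is given by smooth BMS germs $F_\pm=f_\pm+\ep\tilde f_\pm$ with $f_\pm(0)=0$. By (\ref{corner}),
\[
F_+(\sigma^\Lambda)=F_-(\sigma)^{\Lambda'}\qquad\text{for small }\sigma>0 .
\]
The real part is $f_+(\sigma^\lambda)=f_-(\sigma)^{\lambda'}$. It gives $\lambda'=\lambda$, and then
\[
\log\frac{f_+(\sigma^\lambda)}{\sigma^\lambda}=\lambda\log\frac{f_-(\sigma)}{\sigma}.
\]
The two sides have asymptotic expansions in the powers $\sigma^{k\lambda}$ and $\sigma^k$. As $\lambda$ is irrational, only constants survive. Thus, up to flat terms, $f_-=c\sigma$ and $f_+=c^\lambda\sigma$. Dividing the $\ep$-part by the real part now gives
\[
\beta\log\sigma+\frac{\tilde f_+(\sigma^\lambda)}{c^\lambda\sigma^\lambda}
=\beta'\log(c\sigma)+\lambda\,\frac{\tilde f_-(\sigma)}{c\sigma}+O(\sigma^\infty).
\]
Compare the coefficients of $\log\sigma$, $\sigma^{k\lambda}$ and $\sigma^k$, for $k\ge-1$. One finds $\beta'=\beta$, and $\tilde f_\pm$ are linear up to flat terms. So $F_-=Cz$ and $F_+=C^\Lambda z$ up to flat terms. The same argument in the other quadrants gives the same $C$ on all arms. After removing the map (a), what remains is of type (b) in each quadrant.
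\end{proof}

Thus $\Lambda$ is a complete invariant of the saddle, and it would remain one if the saddle were made a puncture.

One can also see why a count of normalizable zero-modes of $P_V^\dagger$ misses these moduli. The functional
\begin{equation}
\delta V\ \longmapsto\ \lambda\,\partial_x\delta V^x(0)+\partial_y\delta V^y(0)
\end{equation}
annihilates every $P_V\omega$. Indeed $V_\Lambda$ has no quadratic terms, so the diagonal of the linear part of (\ref{P}) is proportional to $(1,-\lambda)$. The functional does not annihilate $\partial V_\Lambda/\partial\lambda$. It is a zero-mode of $P_V^\dagger$, but it is a distribution supported at the saddle.

\section{Limit cycles}

For $K=\kappa+\ep\beta$ with $0<\kappa<1$, let $M_K$ be the quotient of $\D\setminus\{0\}$ by $z\mapsto Kz$. The rays $\sigma=0$, $\tau>0$ and $\sigma=0$, $\tau<0$ become an attracting and a repelling closed leaf.

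\begin{proposition}\label{cyc}
Near a hyperbolic limit cycle, $V$ is isomorphic to a neighbourhood of the corresponding closed leaf of $M_K$, for a unique $K$. The isomorphism is unique up to $z\mapsto Cz$.
\end{proposition}

\begin{proof}
Continue a temporal chart along the lift of the cycle to the universal cover of a tubular neighbourhood, with the cycle at $\sigma=0$. The deck group acts by BMS maps. One of its generators, $f+\ep\tilde f$, has $f'(0)=\kappa<1$, where $\kappa$ is the multiplier of the cycle or its inverse. A smooth contraction germ of the line with non-zero derivative is smoothly linearizable \cite{St1}, so we may take $f=\kappa\sigma$.

Write $\tilde f=\tilde f(0)+\beta\sigma+R(\sigma)$ with $R=O(\sigma^2)$. The change of chart $z\mapsto z+\ep u(\sigma)$ adds $u(\kappa\sigma)-\kappa u(\sigma)$ to $\tilde f$. The series
\[
u(\sigma)=-\frac{\tilde f(0)}{1-\kappa}+\sum_{j\ge0}\kappa^{-j-1}R(\kappa^j\sigma)
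\]
converges with all its derivatives and reduces $\tilde f$ to $\beta\sigma$. The generator is now $z\mapsto Kz$. The lifted cycle maps onto an open $\tau$-interval on which $\tau\mapsto\kappa\tau$ acts bijectively and freely, hence onto one of the two rays. The chart therefore descends to a local isomorphism into $M_K$ which is injective on the cycle, and so on a neighbourhood of it.

An isomorphism between two such models lifts to a BMS germ $F=f+\ep\tilde f$ with $F(Kz)=K'F(z)$. The real part gives $\kappa'=\kappa$ and $f=c\sigma$. The $\ep$-part is $\tilde f(\kappa\sigma)-\kappa\tilde f(\sigma)=c(\beta'-\beta)\sigma$. Its derivative at zero gives $\beta'=\beta$, and then $\tilde f$ is linear.
\end{proof}

The left and right sides of the cycle, $\sigma>0$ and $\sigma<0$, have the temporal coordinates
\begin{equation}\label{w}
w_L=-\frac{\log z}{\log K},\qquad w_R=\frac{\log(-z)}{\log K},
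\end{equation}
with values in $\D/\Z$. In these coordinates each side is a complete half-cylinder, just like the neighbourhood of a puncture. The difference is that a puncture has no preferred coordinate, whereas (\ref{w}) is fixed up to
\begin{equation}\label{shift}
w_L\mapsto w_L+c,\qquad w_R\mapsto w_R-c,\qquad c\in\D/\Z .
\end{equation}
Conversely, take two sinks or two sources, any temporal coordinates on their half-cylinders, and any $K$. Then (\ref{w}) sews them together along a limit cycle.

\section{Vector density dependence}

A density is \emph{Morse--Smale} if it has finitely many zeroes and closed leaves, all hyperbolic, if every other leaf tends to one of these in each direction, and if no leaf runs from a saddle to a saddle. On a closed orientable surface such fields are open and dense \cite{Pe1}. We call $V$ \emph{generic} if in addition every $\lambda$ is irrational, which is a residual condition. With $n$ punctures the Poincar\'e--Hopf theorem gives $N=2g-2+n$ saddles.

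Call a source or a side of a repelling cycle an \emph{entrance}, and a sink or a side of an attracting cycle an \emph{exit}. Both are \emph{ends}. By sects.~3 and 5, each end has a closed transversal which is crossed exactly once by every leaf belonging to that end, and the half-leaves between the transversal and the end are complete.

Every arm runs to an end and marks a point on its circle. The flow maps the unmarked points of the entrance circles diffeomorphically onto those of the exit circles. It thus pairs arcs with arcs, and unmarked circles with unmarked circles. The leaves of one such pair form a \emph{band}, which is a complete strip or cylinder. Each of the two edges of a strip passes through one quadrant of a saddle, and each quadrant belongs to exactly one edge.

The \emph{diagram} $\Gamma$ of $V$ is the following finite information:
\begin{itemize}
\item the saddles, punctures and cycles, with their types and the left and right side of each cycle;
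\item the cyclic order of the arms at each saddle and on each circle;
\item the pairing by bands.
\end{itemize}
If the external strings are labelled, equivalences and isomorphisms of diagrams are both required to preserve the labels.

\begin{lemma}\label{glue}
Fix an isomorphism between the diagrams of two Morse--Smale densities. Suppose we have isomorphisms $\phi_s$ near corresponding saddles, $\phi_\gamma$ near corresponding cycles, and $\phi_b$ of corresponding bands, all respecting it. If each $\phi_b$ agrees with the $\phi_s$ and $\phi_\gamma$ near the adjacent saddles and cycles, then these maps extend to an equivalence.
\end{lemma}

\begin{proof}
The map remains to be defined on the arms, away from the saddles. Take a short transversal to an outgoing arm inside the domain of $\phi_s$. It maps injectively to the circle of the exit, so each leaf meets it at most once. Build temporal charts from this transversal and from its image. By completeness, both charts identify the forward half-leaves with the same half-strip $|\sigma|<\sigma_0$, $\tau\ge0$. The identity of the half-strip extends $\phi_s$ smoothly along the whole arm. By continuation it agrees with the band maps for $\sigma\ne0$. Incoming arms are treated in the same way.

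Near a cycle the resulting map equals $\phi_\gamma$ on the bands, and hence on the arms by continuity. It is thus everywhere a local isomorphism. It is bijective on each band, arm and cycle, so it is an equivalence.
\end{proof}

\begin{theorem}\label{main}
Two Morse--Smale densities without limit cycles are equivalent if and only if there is an isomorphism of their diagrams which is realized, at each saddle, by an isomorphism of germs. The equivalence classes of generic densities with a given diagram $\Gamma$ without cycles form the set
\begin{equation}
\{\lambda+\ep\beta:\ \lambda>0\text{ irrational},\ \beta\in\mathbb{R}\}^{\,2g-2+n}\big/\operatorname{Aut}\Gamma .
\end{equation}
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, the germs $\phi_s$ prescribe a BMS map at each of the two edges of every strip. Interpolate to obtain $\phi_b$ and apply Lemma~\ref{glue}. If there are no saddles, both punctured surfaces are $\D/\Z$.

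For generic densities, Propositions~\ref{nf} and \ref{sym} show that two saddle germs are isomorphic exactly when they have the same $\Lambda$. The half-turn realizes either matching of the arms.

It remains to realize arbitrary values of the $\Lambda_s$. Start from any density with diagram $\Gamma$. Straighten the arms of a saddle, so that $v=a\,x\partial_x-b\,y\partial_y$ with positive functions $a,b$. Choose a box around it so small that no leaf returns to it and no other arm meets it. Inside the box, change $a$, $b$ and $\mu$, keeping them positive, so that $V=V_\Lambda$ near the origin. The arms are unchanged and all other leaves still cross the box. The new density is therefore Morse--Smale, with the same diagram.
\end{proof}

When there are cycles, choose normal coordinates at all saddles and cycles of a generic $V$. This gives a chart $z_a$ on each arm $a$ by (\ref{arms}), and a chart $w_E$ on each side $E$ of a cycle by (\ref{w}). Continue them along the leaves. The \emph{data} of $V$ are:
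\begin{enumerate}
\item[(i)] $\Lambda_s$ for each saddle and $K_\gamma$ for each cycle;
\item[(ii)] for each arm $a$ whose end $E$ is a side of a cycle, the Taylor series at zero of $J_a=w_E\circ z_a^{-1}$;
\item[(iii)] for each band from a side $E$ of a cycle to a side $E'$ of another, the BMS map $G_b=w_{E'}\circ w_E^{-1}$.
\end{enumerate}

The data obey some evident conditions. The real constant terms of the series (ii) are distinct points in the cyclic order given by $\Gamma$, and the linear coefficients have positive real part. Each $G_b$ maps the arc or circle of $b$ on $E$ onto that on $E'$. At an edge with incoming arm $a$ and outgoing arm $a'$, equation (\ref{corner}) gives
\begin{equation}\label{adm}
G_b=J_{a'}\circ D_{\Lambda_s}\circ J_a^{-1}
\end{equation}
for some smooth germs $J_a,J_{a'}$ with the Taylor series (ii). Data with these properties are \emph{admissible}.

By Propositions~\ref{sym} and \ref{cyc}, a change of normal coordinates acts on the data through one constant $C_s$ for each saddle and one shift (\ref{shift}) for each cycle. The flat terms have no effect on (i)--(iii). Call this finite-dimensional group $H_\Gamma$.

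\begin{theorem}\label{full}
The equivalence classes of generic densities with diagram $\Gamma$ correspond bijectively to admissible data modulo $H_\Gamma$ and $\operatorname{Aut}\Gamma$.
\end{theorem}

\begin{proof}
An equivalence carries normal coordinates to normal coordinates, so the class of the data is invariant.

Suppose $V$ and $V'$ have the same data in suitable normal coordinates. Let $\phi_s$ and $\phi_\gamma$ be the identity in these coordinates. If a band $b$ has an end $E$ on a cycle, put $\phi_b=(w_E')^{-1}\circ w_E$. By (ii) this maps $b$ onto the corresponding band. If both ends lie on cycles, the two definitions agree by (iii).

At an edge of such a band, let $a$ be the arm which ends on $E$. In the charts $z_a$ and $z_a'$ the map $\phi_b$ is $(J_a')^{-1}\circ J_a$. By (ii) it differs from the identity by a flat function. Proposition~\ref{sym}(b) lets us correct $\phi_s$ in that quadrant alone, so that it agrees with $\phi_b$. Different edges use different quadrants, so these corrections do not interfere. On the bands with two punctures as ends, interpolate as in Theorem~\ref{main}. Lemma~\ref{glue} now gives an equivalence.

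Finally, let admissible data be given. Take any density with diagram $\Gamma$ and adjust its saddles to the prescribed $\Lambda_s$, as in Theorem~\ref{main}. Remove the cycles, leaving two half-cylinders for each. On each entrance so created, choose by interpolation a temporal coordinate $w_E$ with the Taylor series (ii).

On each exit $E'$ so created, put $w_{E'}=G_b\circ w_E$ on the arcs or circles of the bands (iii). The actual germ $J_a$ differs from that in (\ref{adm}) by a flat term, and conjugation by $D_{\Lambda_s}$ preserves flatness. Hence $w_{E'}$ has the prescribed one-sided Taylor series at the ends of these arcs. Extend it over the other arcs by interpolation, again with the series (ii). It is then smooth at all marked points. Sewing in the cycles by (\ref{w}), with the prescribed $K_\gamma$, produces a generic density with diagram $\Gamma$ and the given data.
\end{proof}

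\begin{corollary}\label{count}
The number of real moduli of generic densities with diagram $\Gamma$ is
\begin{itemize}
\item $4g-4+2n$, if $\Gamma$ has no limit cycle;
\item $2$, if $\Gamma$ is the sphere with one cycle, two punctures and no saddle;
\item infinite in all other cases.
\end{itemize}
In particular the free cylinder is the only diagram without moduli.
\end{corollary}

\begin{proof}
The first case is Theorem~\ref{main}. In the second case the data consist of $K$ alone.

Suppose an arm ends on a cycle, and write its series (ii) as $\sum j_kz^k$. The ratios $j_k/j_1^k$, $k\ge2$, are invariant under $H_\Gamma$. They can be chosen freely, since maps $G_b$ satisfying (\ref{adm}) then exist by interpolation.

Suppose next that a cylindrical band joins two cycles. Then $G_b=f+\ep\tilde f$ is an arbitrary BMS map of the circle. The absolute values of the non-constant Fourier coefficients of $f(\sigma)-\sigma$ are infinitely many independent invariants of $H_\Gamma$. In both situations the finite group $\operatorname{Aut}\Gamma$ leaves infinitely many moduli.

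If there is a cycle and neither situation occurs, each of its sides is joined to a puncture by a cylindrical band. Since $\Sigma$ is connected, this is the second case.
\end{proof}

Two one-loop examples are discussed in \cite{Su}. The self-energy torus has a source, a sink and two saddles, and it was suggested there that the source might exclude all moduli. By Theorem~\ref{main} a generic density of this kind has four. The vacuum torus has an attracting and a repelling cycle. It is described by $K_1$, $K_2$ and two BMS maps of the circle, modulo the shifts (\ref{shift}).

\section{Topological interactions}

Theorem~\ref{main} locates all moduli of a cycle-free world-sheet at the interaction points. Strong topological invariance can therefore be restored by fixing the germ of $V$ there. The tensile string suggests a natural choice.

A light-cone diagram \cite{Man,GW} is a Riemann surface with a differential $d\rho$ which has simple poles with real residues at the punctures, and purely imaginary periods. Put $\rho=\tau+i\sigma$. For the metric $d\tau^2+T^{-2}d\sigma^2$ the tensor density in the tensile action is $T\sqrt g\,g^{ab}=\operatorname{diag}(1,T^2)$. As $T\to0$ it tends to $V^aV^b$, with
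\begin{equation}\label{lc}
V=\partial_\tau\,(d\tau\wedge d\sigma)^{1/2}.
\end{equation}
At a simple zero of $d\rho$ there is a coordinate $\zeta$ with $\rho=\rho_0+\zeta^2$, in which $V^\zeta=\bar\zeta/|\zeta|$. The density is bounded but discontinuous there.

Call the diagram \emph{generic} if all zeroes of $d\rho$ are simple and no leaf joins two of them. Its arms form the Nakamura graph. The generic diagrams with a given graph and given residues make up a top-dimensional cell of the moduli space of Riemann surfaces \cite{Na,FGR}.

\begin{theorem}\label{light}
Two generic light-cone diagrams give equivalent densities (\ref{lc}) if and only if their graphs are isomorphic. For given $g$ and $n$ there are thus only finitely many such geometries.
\end{theorem}

\begin{proof}
The function $\tau$ is single-valued and proper on the punctured surface, and it increases along the leaves. So there are no closed leaves, and each half-leaf tends to a puncture or to a zero of $d\rho$. A neighbourhood of each puncture is a complete half-cylinder. Bands and diagrams are therefore defined as in sect.~6, and the diagram is the graph.

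Lemma~\ref{glue} and the first assertion of Theorem~\ref{main} use only that a saddle has four arms bounding four quadrants, so they apply here. Any two interaction points have isomorphic germs, by $\zeta'=\zeta$ or $\zeta'=-\zeta$ according to the matching of the arms. The resulting equivalence is holomorphic near these points, and so is a diffeomorphism of the punctured surfaces. The converse is clear.
\end{proof}

The interaction times, the twists and the widths of all internal and external strings are thus pure gauge within a cell. Each cell of dimension $6g-6+2n$ collapses to a single geometry at zero tension.

\section{Conclusions and outlook}

The question raised in \cite{Su} has a definite answer for generic smooth vector densities. External strings carry no moduli, even under finite deformations, provided that gauge transformations need not be smooth at the punctures. Each interaction point carries one dual number $\Lambda$, which is the exponent in the map $z\mapsto z^\Lambda$ from incoming to outgoing leaves. Each limit cycle carries one dual number $K$, and it also fixes coordinates on the leaves that approach it. Comparing these coordinates produces the infinitely many invariants of Theorem~\ref{full}.

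The real parts $\lambda$ and $\kappa$ are unchanged by $V\mapsto e^\chi V$. They therefore persist in formulations where local rescalings of $V$ are gauged \cite{SY}. The $\ep$-parts enter as tangent vectors to the real parts, which is a real counterpart of the tangent bundle found for complex densities in \cite{CHT}.

Some cases are not covered. For rational $\lambda$, Theorem~\ref{main} reduces the cycle-free problem to the classification of saddle germs, but I have not given their normal forms. Smooth densities which are not Morse--Smale have not been classified. The results concern the space of geometries only: no measure on it has been constructed, and the metric independence of the quantum theory assumed in \cite{Su} has not been addressed. For that next step the classification offers two tractable domains of integration. One may integrate over the $4g-4+2n$ moduli of smooth densities without cycles, or sum over the finitely many light-cone graphs.

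\end{document}
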